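\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Ent}{\mathrm{Ent}_\mu}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\dm}{\,\mathrm{d}\mu}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}

\title[The Bakry-\'Emery theorem for Markov chains]{The Bakry-\'Emery theorem under the classical curvature-dimension condition for continuous-time Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider reversible continuous-time Markov chains whose positive transition rates are bounded from below. No upper bound on the rates or on the vertex degrees is imposed. We show that the classical condition $CD(\kappa,n)$ with $\kappa>0$ and $n<\infty$ implies a logarithmic Sobolev inequality. Its constant is the optimal one of the diffusive theory, up to a factor $1+\varepsilon$ and an additive term that measures the size of a single jump. In particular, the Bakry-\'Emery theorem holds without any loss if the jumps are short. We also obtain entropy-energy inequalities and ultracontractive bounds. Examples show that the leading constants and the order of the jump terms are optimal.
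\end{abstract}

\maketitle

\section{Introduction}
\subsection{The Bakry-\'Emery theorem in the diffusive setting}
Let $L$ generate a Markov semigroup that is reversible with respect to a probability measure $\mu$. Put
\[
\Gamma(f,g)=\tfrac12\big(L(fg)-fLg-gLf\big),\qquad \Gamma_2(f)=\tfrac12L\Gamma(f)-\Gamma(f,Lf),
\]
where $\Gamma(f)=\Gamma(f,f)$. The condition $CD(\kappa,n)$ of Bakry and \'Emery \cite{BaEm} requires that
\begin{equation}\label{eq:CD}
\Gamma_2(f)\geq\kappa\Gamma(f)+\frac1n(Lf)^2 .
\end{equation}
We write $\E(f,g)=\int\Gamma(f,g)\dm$, $\E(f)=\E(f,f)$ and $\Ent(f)=\int f\log f\dm-\int f\dm\,\log\int f\dm$. If $L$ is a diffusion operator and $\kappa>0$, then \eqref{eq:CD} implies the logarithmic Sobolev inequality
\begin{equation}\label{eq:LSIdiff}
\Ent(f^2)\leq\frac{2(n-1)}{n\kappa}\,\E(f)
\end{equation}
and, for $\int f^2\dm=1$, the entropy-energy inequality
\begin{equation}\label{eq:EEdiff}
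\Ent(f^2)\leq\frac n2\log\Big(1+\frac{4\E(f)}{n\kappa}\Big),
\end{equation}
see \cite[Chapters 5 and 6]{BGL}. The constant in \eqref{eq:LSIdiff} is attained on spheres, and \eqref{eq:EEdiff} leads to ultracontractivity. Both proofs depend on the chain rule, which fails for Markov chains.

\subsection{Existing results in the discrete setting}
One response to this failure is to change the curvature condition, as in \cite{Harvard,DKZ,ErMa,WZ}. The starting point of this article is the work of Weber \cite{We}. He showed that the nonlinear condition $CD_\Upsilon(\kappa,n)$ implies \eqref{eq:EEdiff} with $4\E(f)$ replaced by the larger Fisher information of $f^2$, and he derived ultracontractive bounds for $e^{P_tf}$. This condition is considerably stronger than \eqref{eq:CD}. For instance, it excludes unweighted graphs of unbounded degree \cite[Corollary 2.13]{We}.

Under the classical condition \eqref{eq:CD}, Liu, M\"unch and Peyerimhoff \cite{LMP} proved diameter bounds. Volume doubling was obtained by M\"unch \cite{Mn} and by Russ and Pajot \cite{RP} for finite $n$, and by Guo, Huang and Huang \cite{GHH} for $n=\infty$. Ding, Liu and Zhou \cite{DLZ1,DLZ2} added volume bounds and log-Harnack and Li-Yau inequalities. The constants in \cite{Mn,RP,GHH,DLZ1,DLZ2} depend on the maximal degree or on the smallest transition probability.

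The closest result to ours is due to Salez and Youssef \cite{SY}. For a finite chain satisfying $CD(\kappa,\infty)$ they proved
\begin{equation}\label{eq:SY}
\Ent(f^2)\leq\frac{33\log d}{\kappa}\,\E(f),
\end{equation}
where $1/d$ is the smallest positive transition probability. This bound says nothing if the rates are unbounded. It may also deteriorate when a diffusion is discretized more and more finely, although one would then expect to recover \eqref{eq:LSIdiff}. We show that finite dimension removes both defects.

\subsection{Setting and main results}
Let $X$ be a countable set with at least two elements, and let
\[
Lf(x)=\sum_{y\neq x}k(x,y)\big(f(y)-f(x)\big)
\]
generate an irreducible, positive recurrent Markov chain with semigroup $(P_t)_{t\geq0}$. We assume that $\mu(x)k(x,y)=\mu(y)k(y,x)$ for a probability measure $\mu$, and we write $x\sim y$ if $x\neq y$ and $k(x,y)>0$. As in \cite{We}, we put $M_1(x)=\sum_{y\neq x}k(x,y)$ and $M_2(x)=\sum_{y\neq x}k(x,y)M_1(y)$. Throughout the article we suppose that
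\begin{equation}\label{eq:standing}
M_1\in\ell^2(\mu),\qquad k_*:=\inf_{x\sim y}k(x,y)>0 .
\end{equation}
Both conditions are automatic if $X$ is finite. They imply that the underlying graph is locally finite and that $\int M_2\dm=\int M_1^2\dm<\infty$. We also suppose throughout that \eqref{eq:CD} holds on $X$ for all $f$, with $\kappa>0$ and $1<n<\infty$.

The size of a jump is measured in the metric $\varrho(x,y)=\sup\{f(y)-f(x):\Vert\Gamma(f)\Vert_\infty\leq1\}$ of \cite{LMP,We}. We define
\begin{equation}\label{eq:tau}
\sigma=\sup_{x\sim y}\varrho(x,y),\qquad \tau=\sigma^2\log\Big(2+\frac1{\sigma^2k_*}\Big).
\end{equation}
One always has $\tau\leq2/k_*$, and $\tau$ is much smaller for dense graphs, see Remark \ref{rem:tau}.

Our main result, Theorem \ref{thm:main}, states that for every $\varepsilon>0$
\begin{equation}\label{eq:introLSI}
\Ent(f^2)\leq\Big((1+\varepsilon)\frac{2(n-1)}{n\kappa}+C\tau\Big)\E(f),
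\end{equation}
where $C$ depends only on $n$ and $\varepsilon$. It also gives \eqref{eq:EEdiff} up to the error $(\varepsilon/\kappa+C\tau)\E(f)$. In particular, if $\kappa\tau$ is below a threshold depending only on $n$, then the Bakry-\'Emery inequality
\[
\Ent(f^2)\leq\frac2\kappa\,\E(f)
\]
holds exactly as for diffusions. Without any smallness assumption, $\log d$ in \eqref{eq:SY} can be replaced by $C(n)\log(2+\kappa/k_*)$, see Corollary \ref{cor:BE}.

For large energies we prove in Theorem \ref{thm:EE} that
\begin{equation}\label{eq:introEE}
\Ent(f^2)\leq\Big(\frac n2+\varepsilon\Big)\log\Big(1+\frac{\E(f)}\kappa\Big)+C+C\log\big(1+\sigma^2\E(f)\big)\log\Big(2+\frac{\E(f)}{k_*}\Big)
\end{equation}
whenever $\Vert f\Vert_2=1$. By Theorem \ref{thm:ultra}, the semigroup itself is ultracontractive, with
\begin{equation}\label{eq:introultra}
\log\Vert P_t\Vert_{1\to\infty}\leq\Big(\frac n2+\varepsilon\Big)\log\Big(1+\frac1{\kappa t}\Big)+C\log^2\Big(2+\frac1{k_*t}\Big).
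\end{equation}

For $n\geq2$ the constants $2(n-1)/(n\kappa)$ and $n/2$ cannot be lowered. The last terms in \eqref{eq:introLSI}--\eqref{eq:introultra} are of optimal order, and neither $n<\infty$ nor $k_*>0$ can be dropped. The constants produced by our proof grow faster than exponentially in $n$, so for high-dimensional product chains \eqref{eq:SY} remains the better bound.

The new ingredient is a volume comparison for the heat flow. If $u$ solves the heat equation with values in $[0,1]$, then across an edge $u$ can at worst be squared, up to a factor that does not involve the degree. Hence a concave function of $u$ that behaves like $1/\log(1/u)$ changes by at most a factor $2$ across any edge. This function is a supersolution, and for supersolutions with bounded ratios the classical condition suffices for a Harnack-type estimate.

Section \ref{sec:CD} contains semigroup estimates and examples, and Section \ref{sec:volume} the volume comparison. We deduce \eqref{eq:introEE} and \eqref{eq:introultra} in Section \ref{sec:EE}, and \eqref{eq:introLSI} in Section \ref{sec:LSI}.

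\section{The $CD$ condition with finite dimension and some examples}\label{sec:CD}
We have $P_t\one_{\{y\}}(x)\leq\mu(y)/\mu(x)$. The forward equation therefore gives $|\partial_tP_t\one_{\{y\}}(x)|\leq2M_1(y)\mu(y)/\mu(x)$. By dominated convergence and Fubini's theorem,
\begin{equation}\label{eq:diff}
\frac{d}{dt}P_th_t=P_t(Lh_t+\partial_th_t)
\end{equation}
whenever $h_t$ is pointwise $C^1$ in $t$, $|h_t|\leq C(1+M_1)$ and $|\partial_th_t|\leq C(1+M_1^2+M_2)$. In particular, $LP_tg=P_tLg$ for bounded $g$. The same integrability justifies the summations by parts below.

Let $\Upsilon(r)=e^r-1-r$ and $\Psi_\Upsilon(g)(x)=\sum_{y\neq x}k(x,y)\Upsilon(g(y)-g(x))$. For positive $w$ we have the identity $Lw/w=L\log w+\Psi_\Upsilon(\log w)$ of \cite{DKZ,WZ}. Since $\Upsilon''\geq1/\beta$ on $[-\log\beta,\infty)$, for $\beta\geq1$ we get
\begin{equation}\label{eq:PsiGamma}
\Gamma(\log w)\leq\beta\,\Psi_\Upsilon(\log w)\qquad\text{if }w(x)\leq\beta w(y)\text{ for all }x\sim y .
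\end{equation}
The next lemma is classical, cf. \cite{BGL,LMP}. We include its proof since the rates may be unbounded.

\begin{lemma}\label{lem:semigroup}
For bounded $g$ and $t>0$,
\begin{gather}
\Gamma(P_tg)+\frac{1-e^{-2\kappa t}}{\kappa n}(LP_tg)^2\leq e^{-2\kappa t}P_t\Gamma(g),\label{eq:grad}\\
2t\,\Gamma(P_tg)+\frac{e^{2\kappa t}-1-2\kappa t}{\kappa^2n}(LP_tg)^2\leq P_t(g^2)-(P_tg)^2\leq2t\Vert\Gamma(g)\Vert_\infty.\label{eq:var}
\end{gather}
\end{lemma}
\begin{proof}
Put $u_s=P_{t-s}g$. By \eqref{eq:diff}, \eqref{eq:CD} and Jensen's inequality,
\[
\frac d{ds}e^{-2\kappa s}P_s\Gamma(u_s)=2e^{-2\kappa s}P_s\big(\Gamma_2(u_s)-\kappa\Gamma(u_s)\big)\geq\frac2ne^{-2\kappa s}(LP_tg)^2 .
\]
Integration gives \eqref{eq:grad}. Next, $P_t(g^2)-(P_tg)^2=2\int_0^tP_s\Gamma(u_s)\,\mathrm ds$. By \eqref{eq:grad}, the integrand is at least $\Gamma(P_tg)+\frac{e^{2\kappa s}-1}{\kappa n}(LP_tg)^2$ and at most $\Vert\Gamma(g)\Vert_\infty$.
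\end{proof}

We record three consequences of \eqref{eq:grad}. The first is
\begin{equation}\label{eq:speed}
(LP_tg)^2\leq\frac{\kappa n}{e^{2\kappa t}-1}P_t\Gamma(g)\leq\frac n{2t}P_t\Gamma(g).
\end{equation}
The second is $\E(P_tg)\leq e^{-2\kappa t}\E(g)$. Integrating it in $t$ gives the third, the Poincar\'e inequality $\mathrm{Var}_\mu(g)\leq\E(g)/\kappa$.

\begin{lemma}\label{lem:edge}
Let $0\leq g\leq1$, $t>0$, $u=P_tg$ and $x\sim y$. Then
\begin{itemize}
\item[(i)] $\Gamma(u)\leq\frac1{8t}$, $(Lu)^2\leq\frac n{8t^2}$ and $|u(x)-u(y)|\leq\sigma/\sqrt t$,
\item[(ii)] $u(x)^2\leq2\big(1+\frac1{k_*t}\big)u(y)$,
\item[(iii)] $|u-\int g\dm|\leq\sqrt n\,e^{-\kappa t}$ if $\kappa t\geq1$.
\end{itemize}
\end{lemma}
\begin{proof}
The middle term of \eqref{eq:var} is at most $\min\{\frac14,u\}$, and $e^{2\kappa t}-1-2\kappa t\geq2\kappa^2t^2$. This gives (i). It also gives
\[
k_*\big(u(x)-u(y)\big)^2\leq2\Gamma(u)(y)\leq u(y)/t .
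\]
Hence $u(x)\leq(1+(k_*t)^{-1/2})\sqrt{u(y)}$, which implies (ii). For $\kappa s\geq1$, \eqref{eq:var} yields $|LP_sg|\leq\kappa\sqrt n\,e^{-\kappa s}$. Integration over $s\geq t$ proves (iii).
\end{proof}

Assertion (ii) is essentially the $\chi^2$-estimate along an edge that is used in \cite{DLZ1}.

\begin{remark}\label{rem:tau}
The definition of $\Gamma$ gives $\sigma^2\leq2/k_*$. Integrating the square root of \eqref{eq:speed} over $t>0$, as in \cite{LMP}, gives $\varrho\leq\pi\sqrt{n/\kappa}$; here it suffices to consider bounded functions, by truncation. Since $\tau$ is increasing in $\sigma$,
\begin{equation}\label{eq:taubound}
\tau\leq\min\Big\{\frac2{k_*},\ \frac{\pi^2n}{\kappa}\log\Big(2+\frac\kappa{k_*}\Big)\Big\}.
\end{equation}
Suppose that the graph is unweighted and that every edge lies in at least $m\geq1$ triangles. Comparing $f(x)$ and $f(y)$ with the mean of $f$ over their common neighbors gives $\sigma^2\leq8/m$, and so $\tau\leq8\log(2+m)/m$.
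\end{remark}

Our examples are birth-death chains with rates $a(x)=k(x,x+1)$ and $b(x)=k(x,x-1)$. If $f(x)=0$, expanding the definition of $\Gamma_2$ gives
\[
4\Gamma_2(f)(x)=\sum_{y\sim x}\sum_{z\sim y}k(x,y)k(y,z)\big(f(z)-2f(y)\big)^2+2(Lf(x))^2-\sum_{y\sim x}k(x,y)\big(M_1(x)+M_1(y)\big)f(y)^2 .
\]
Put $s=f(x-1)$, $t=f(x+1)$, $a=a(x)$, $a_\pm=a(x\pm1)$, and similarly for $b$. Dropping the terms with $z\neq x$, we obtain
\begin{equation}\label{eq:bd}
4\Gamma_2(f)(x)\geq(3a_-+b-a-b_-)\,bs^2+(3b_++a-b-a_+)\,at^2+4abst .
\end{equation}
Moreover, $2\Gamma(f)(x)=bs^2+at^2$ and $Lf(x)=bs+at$.

\begin{example}\label{ex:sphere}
Let $n\geq2$, $\alpha=n/2$ and $X=\{0,\dots,N\}$. We consider the Moran chain
\[
a(x)=(x+\alpha)(N-x),\qquad b(x)=x(N-x+\alpha),
\]
which discretizes the radial part of the Laplacian on the $n$-sphere. Here $a-b=\alpha(N-2x)$. The two brackets in \eqref{eq:bd} equal $2b+2(\alpha-1)(N-2x)+2(n-1)$ and $2a-2(\alpha-1)(N-2x)+2(n-1)$. Since $(a-b)(bs^2-at^2)=ab(s+t)^2-(bs+at)^2$, we get
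\[
4\Gamma_2(f)\geq4(n-1)\Gamma(f)+\frac4n(Lf)^2+\frac{2(\alpha-1)}\alpha\,ab(s+t)^2 .
\]
Thus $CD(n-1,n)$ holds. We have $N\leq k_*\leq\alpha N$, so that $\tau\leq2/N$, whereas $\max M_1/k_*$ is of order $N$. The function $N-2x$ is an eigenfunction of $-L$ with eigenvalue $n$. The measure $\mu$ is beta-binomial, and $\mu(0)$ is of order $N^{-n/2}$.
\end{example}

\begin{example}\label{ex:geometric}
Let $X=\mathbb N_0$, $a(x)=a\in(0,\frac1{10}]$, $b(0)=0$ and $b(x)=4^x$ for $x\geq1$. We insert $4|st|\leq4s^2+t^2$ in \eqref{eq:bd}. The coefficient of $bs^2$ is then at least $\frac34b-2a$, and that of $at^2$ is $3b_+-2b$. Whenever the corresponding term is present, its coefficient is at least $\frac12+\frac12(a+b)$. As $(Lf)^2\leq2(a+b)\Gamma(f)$, the condition $CD(\frac14,8)$ holds.

The assumptions \eqref{eq:standing} are satisfied with $k_*=a$. We have $\sigma^2=\frac12$, the supremum being attained by a multiple of $\one_{\{0\}}$. For $x\geq1$,
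\begin{equation}\label{eq:geometric}
M_1(x)=4^x+a,\qquad \log\frac1{\mu(x)}\geq\sum_{y=1}^x\log\frac{4^y}a\geq\frac x2\log\frac{4^x}a .
\end{equation}
By \cite[Proposition 2.12]{We}, this chain does not satisfy $CD_\Upsilon(0,n')$ for any $n'<\infty$.
\end{example}

\section{A volume comparison for the heat flow}\label{sec:volume}
In this section we fix $\gamma\in(0,\frac14]$ and put $\nu=(1+5\gamma)\frac n2$. The following quantity plays the role of the volume of a ball of radius $\sqrt s$.

\begin{defi}
For $x\in X$ and $s>0$, let $V(x,s)=\inf\{\mu(A):A\subset X,\ P_s\one_A(x)\geq\gamma\}$.
\end{defi}

Interpolations of the form $P_r\log P_{t-r}g$ are standard, see \cite{BL} and, on graphs, \cite{DLZ2}. In the next proof both time parameters increase, and the solution is replaced by a supersolution.

\begin{lemma}\label{lem:step}
Let $s>0$ and $K,Z,\beta\geq1$. Let $\psi:[0,1]\to[e^{-Z},1]$ be a strictly increasing, concave $C^1$-function with $\psi(1)=1$. Assume that
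\begin{equation}\label{eq:ratio}
\psi(P_tg(y))\leq\beta\,\psi(P_tg(z))\qquad\text{for all }0\leq g\leq1,\ t\geq s,\ y\sim z .
\end{equation}
Put
\[
Q=1+\log\frac2\gamma+\frac{\beta n}2\log\frac{2nKZ}{\gamma^2}.
\]
If $\theta\in(0,1)$ satisfies $\psi(\theta)\leq e^{-Q/(1-\gamma)}$, then $V(x,Ks)\leq V(x,s)/\theta$ for all $x\in X$.
\end{lemma}
\begin{proof}
Let $P_s\one_A(x)\geq\gamma$ and $u_t=P_t\one_A$. With $r_0=\gamma^2s/(2nZ)$, define
\[
w_r=\psi(u_{s+r-r_0}),\qquad m(r)=P_r(\log w_r)(x),\qquad r_0\leq r\leq Ks .
\]

We first estimate $m(r_0)$. By \eqref{eq:var}, Lemma \ref{lem:edge}(i) and $r_0\leq s/n$,
\[
P_{r_0}\big((u_s-u_s(x))^2\big)(x)\leq\frac{r_0}{4s}+\big(u_{s+r_0}(x)-u_s(x)\big)^2\leq\frac{r_0}{4s}+\frac{nr_0^2}{8s^2}\leq\frac{r_0}{2s}.
\]
Chebyshev's inequality gives $P_{r_0}\one_{\{u_s<\gamma/2\}}(x)\leq2r_0/(\gamma^2s)\leq1/Z$. We have $\log\psi\geq-Z$, and $\psi(\gamma/2)\geq\gamma/2$ by concavity. Hence $m(r_0)\geq\log(\gamma/2)-1$.

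Concavity also gives $\partial_rw_r\geq Lw_r$. By \eqref{eq:ratio} and \eqref{eq:PsiGamma},
\[
\partial_r\log w_r\geq L\log w_r+\frac1\beta\Gamma(\log w_r).
\]
Put $G=P_r\Gamma(\log w_r)(x)$. Using \eqref{eq:diff} and then \eqref{eq:speed} with $g=\log w_r$, we obtain
\[
m'(r)\geq2LP_r(\log w_r)(x)+\frac G\beta\geq-2\sqrt{\frac{nG}{2r}}+\frac G\beta\geq-\frac{\beta n}{2r}.
\]
Therefore $m(Ks)\geq-Q$.

Since $-\log w_{Ks}\geq0$, Markov's inequality shows that the set $A'=\{w_{Ks}\geq e^{-Q/(1-\gamma)}\}$ satisfies $P_{Ks}\one_{A'}(x)\geq\gamma$. On $A'$ we have $u_{s+Ks-r_0}\geq\theta$. As $\int u_t\dm=\mu(A)$ for all $t$, it follows that $\mu(A')\leq\mu(A)/\theta$.
\end{proof}

We apply the lemma with two choices of $\psi$.

\begin{proposition}\label{prop:doubling}
There are $K\geq e$ and $C_1\geq1$, depending only on $n$ and $\gamma$, such that for all $x\in X$
\begin{itemize}
\item[(i)] $V(x,Ks)\leq K^\nu\,V(x,s)$ if $s\geq C_1\sigma^2$,
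\item[(ii)] $V(x,Ks)\leq\big(2+\frac1{k_*s}\big)^{C_1}V(x,s)$ for all $s>0$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Let $\eta=K^{-2n}$, $\psi(v)=(v+\eta)/(1+\eta)$ and $Z=1+2n\log K$. If $s\geq\sigma^2/(\gamma\eta)^2$, then Lemma \ref{lem:edge}(i) gives \eqref{eq:ratio} with $\beta=1+\gamma$. Note that $(1+\gamma)/(1-\gamma)\leq1+3\gamma$ and that $\log Z=o(\log K)$ as $K\to\infty$. We may thus fix $K\geq e$ so large that
\[
\frac Q{1-\gamma}\leq(1+4\gamma)\frac n2\log K\qquad\text{and}\qquad K^{\gamma n/2}\geq2 .
\]
Then $\theta=K^{-\nu}$ satisfies $\theta\geq\eta$, and so $\psi(\theta)\leq2\theta\leq e^{-Q/(1-\gamma)}$. Lemma \ref{lem:step} applies.

(ii) We keep $K$ and take $\beta=2$. Since $Q$ grows only logarithmically in $Z$, we can fix $Z=Z(n,\gamma)\geq1$ with $Q/(1-\gamma)\leq Z-1$. Put $\Lambda=2+\log(1+\frac1{k_*s})$, and define $\eta\in(0,1)$ by $\log(1+1/\eta)=\Lambda(e^Z-1)$. Let
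\[
\zeta(v)=\log\frac{1+\eta}{v+\eta},\qquad\psi(v)=\frac\Lambda{\Lambda+\zeta(v)},\qquad0\leq v\leq1 .
\]
Then $\psi$ is strictly increasing, with $\psi(0)=e^{-Z}$ and $\psi(1)=1$. It is concave because
\[
\psi''=\frac{\Lambda}{(v+\eta)^2(\Lambda+\zeta)^2}\Big(\frac2{\Lambda+\zeta}-1\Big)\leq0 .
\]
To verify \eqref{eq:ratio}, let $v=P_tg(y)$ and $v'=P_tg(z)$ with $t\geq s$ and $y\sim z$. Lemma \ref{lem:edge}(ii) gives
\[
(v+\eta)^2\leq2v^2+2\eta\leq4\Big(1+\frac1{k_*s}\Big)(v'+\eta)\leq e^\Lambda(v'+\eta).
\]
Hence $\zeta(v')\leq2\zeta(v)+\Lambda$, which is the inequality $\psi(v)\leq2\psi(v')$. Finally,
\[
\psi(\eta)=\frac\Lambda{\Lambda e^Z-\log2}\leq e^{1-Z}\leq e^{-Q/(1-\gamma)} .
\]
So Lemma \ref{lem:step} applies with $\theta=\eta$. The claim follows from $\log(1/\eta)\leq\Lambda e^Z\leq4e^Z\log(2+\frac1{k_*s})$, after enlarging $C_1$.
\end{proof}

\begin{theorem}\label{thm:volume}
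There is $C_0=C_0(n,\gamma)\geq1$ such that $V(x,1/\lambda)\geq e^{-H(\lambda)}$ for all $x\in X$ and $\lambda>0$, where
\[
H(\lambda)=\nu\log\Big(1+\frac\lambda\kappa\Big)+C_0+C_0R(\lambda),\qquad R(\lambda)=\log_+(C_0\sigma^2\lambda)\,\log\Big(2+\frac\lambda{k_*}\Big).
\]
\end{theorem}
\begin{proof}
Put $T=1+\log(2\sqrt n/\gamma)$. By Lemma \ref{lem:edge}(iii), $V(x,s)\geq\gamma/2$ if $\kappa s\geq T$. Let $J\geq0$ be the least integer with $\kappa K^J/\lambda\geq T$. Then $K^J\leq KT(1+\lambda/\kappa)$.

We apply Proposition \ref{prop:doubling} at the times $K^j/\lambda$, $0\leq j<J$. At most $\log_+(eC_1\sigma^2\lambda)$ of these times are smaller than $C_1\sigma^2$. For them we use (ii), and for the others (i). This yields
\[
\log\frac1{V(x,1/\lambda)}\leq\log\frac2\gamma+\nu J\log K+C_1\log_+(eC_1\sigma^2\lambda)\log\Big(2+\frac\lambda{k_*}\Big).\qedhere
\]
\end{proof}

\section{Entropy-energy inequalities and ultracontractive bounds}\label{sec:EE}
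In this section $C$ denotes constants that depend only on $n$ and $\gamma$. We prove the functional inequalities for bounded $f\geq0$. They extend to all $f\in\ell^2(\mu)$ by Fatou's lemma, since passing from $f$ to $\min\{|f|,N\}$ does not increase $\E$. The next lemma relies on a standard level set argument, cf. \cite{BCLS}.

\begin{lemma}\label{lem:tail}
Put $\Sigma(\lambda)=\sum_{j\geq1}R(2^j\lambda)/(2^j\lambda)$. Then $\Sigma(\lambda)\leq C\tau$ for all $\lambda>0$. Moreover, every bounded $f\geq0$ with $\Vert f\Vert_2=1$ satisfies
\[
\int f^2\big(\log f^2-H(\lambda)-2\big)_+\dm\leq12\Big(\frac\nu\lambda+C_0\Sigma(\lambda)\Big)\E(f).
\]
\end{lemma}
\begin{proof}
Only the terms with $y_j:=C_0\sigma^22^j\lambda\geq1$ contribute to $\Sigma(\lambda)$. Each of them is at most
\[
C_0\sigma^2\,\frac{\log y_j}{y_j}\Big(\log\Big(2+\frac1{\sigma^2k_*}\Big)+\log y_j\Big).
\]
Since the $y_j$ grow geometrically, $\Sigma(\lambda)\leq C\tau$.

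Let $c^2=e^{H(\lambda)+2}$, $s=1/\lambda$, $g=(f-c/2)_+$ and $A=\{f>c/2\}$. Then $\mu(A)\leq4/c^2<e^{-H(\lambda)}$, so Theorem \ref{thm:volume} gives $P_s\one_A<\gamma\leq\frac14$ on $X$. By symmetry of $P_s$ and $2g(x)g(y)\leq g(x)^2+g(y)^2$,
\[
\int gP_sg\dm\leq\int g^2P_s\one_A\dm\leq\tfrac14\Vert g\Vert_2^2 .
\]
On the other hand, $\Vert g\Vert_2^2-\int gP_sg\dm=\int_0^s\E(P_{t/2}g)\,\mathrm dt\leq s\E(f)$. As $f\leq2g$ on $\{f>c\}$, we conclude that
\[
\int_{\{\log f^2>H(\lambda)+2\}}f^2\dm\leq\frac{6\E(f)}\lambda .
\]
We use this with $2^j\lambda$ in place of $\lambda$. The integral in the lemma is then at most
\[
\sum_{j\geq0}\frac{6\E(f)}{2^j\lambda}\big(H(2^{j+1}\lambda)-H(2^j\lambda)\big),
\]
and each difference is at most $\nu\log2+C_0R(2^{j+1}\lambda)$.
\end{proof}

\begin{theorem}\label{thm:EE}
For every $\varepsilon>0$ there is $C=C(n,\varepsilon)$ such that \eqref{eq:introEE} holds for all $f$ with $\Vert f\Vert_2=1$.
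\end{theorem}
\begin{proof}
Choose $\gamma$ such that $\nu\leq\frac n2+\varepsilon$. We may assume that $\lambda:=\E(f)>0$. Lemma \ref{lem:tail} gives
\[
\Ent(f^2)\leq H(\lambda)+C+C\lambda\Sigma(\lambda).
\]
Put $y=\sigma^2\lambda$ and $R_0=\log(1+y)\log(2+\lambda/k_*)$, so that $R(\lambda)\leq C_0R_0$. If $y\geq1$, then $R(2^j\lambda)\leq C(j+1)^2R_0$, and hence $\lambda\Sigma(\lambda)\leq CR_0$. If $y<1$, then $\lambda\Sigma(\lambda)\leq C\lambda\tau$ and
\[
\lambda\tau\leq y\log(2+\lambda/k_*)+y\log(1/y)\leq2R_0+1 .\qedhere
\]
\end{proof}

Since $4\E(\sqrt f)\leq\E(f,\log f)$, Theorem \ref{thm:EE} also bounds the entropy in terms of the Fisher information, as in \cite{We}.

\begin{corollary}\label{cor:rough}
We have $\Ent(f^2)\leq C(n)\big(\frac1\kappa+\tau\big)\E(f)$ for all $f\in\ell^2(\mu)$.
\end{corollary}
\begin{proof}
Take $\gamma=\frac14$. Since $R(\kappa)\leq\kappa\Sigma(\kappa/2)\leq C\kappa\tau$, Lemma \ref{lem:tail} with $\lambda=\kappa$ and homogeneity give
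\[
\Ent(g^2)\leq C(1+\kappa\tau)\big(\Vert g\Vert_2^2+\E(g)/\kappa\big).
\]
We apply this to $g=f-\int f\dm$. The claim follows from Rothaus' lemma $\Ent(f^2)\leq\Ent(g^2)+2\Vert g\Vert_2^2$, see \cite[Lemma 5.1.4]{BGL}, and the Poincar\'e inequality.
\end{proof}

\begin{theorem}\label{thm:ultra}
For every $\varepsilon>0$ there is $C=C(n,\varepsilon)$ such that \eqref{eq:introultra} holds for all $t>0$. In particular, $L$ has discrete spectrum in $\ell^2(\mu)$.
\end{theorem}
\begin{proof}
Choose $\gamma$ as in the proof of Theorem \ref{thm:EE}, and let $p_s(x,y)=P_s\one_{\{y\}}(x)/\mu(y)$. The set $A=\{y:p_s(x,y)>e^{H(1/s)}\}$ has measure less than $e^{-H(1/s)}$. Hence $P_s\one_A(x)<\gamma$ by Theorem \ref{thm:volume}, and for bounded $g$
\[
\Vert P_sg\Vert_\infty\leq e^{H(1/s)}\Vert g\Vert_1+\gamma\Vert g\Vert_\infty .
\]
Put $q_j=j(j+1)$. Writing $P_{t/j}=P_{t/q_j}P_{t/(j+1)}$ and iterating, we get
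\[
\Vert P_t\Vert_{1\to\infty}\leq\sum_{j\geq1}\gamma^{j-1}e^{H(q_j/t)} .
\]
Since $\sigma^2\leq2/k_*$,
\[
H(q_j/t)\leq\nu\log\Big(1+\frac1{\kappa t}\Big)+C\log^2\Big(2+\frac1{k_*t}\Big)+C\log^2q_j .
\]
The series $\sum_j\gamma^{j-1}e^{C\log^2q_j}$ converges, which proves \eqref{eq:introultra}. Finally, $P_t$ has a bounded kernel on a probability space and is therefore compact.
\end{proof}

\begin{remark}\label{rem:sharpEE}
We test the estimates with $f_x=\one_{\{x\}}/\sqrt{\mu(x)}$. For this function $\Ent(f_x^2)=\log(1/\mu(x))$ and $\E(f_x)=M_1(x)$.

(i) In Example \ref{ex:sphere} we have $\Ent(f_0^2)=\frac n2\log N+O(1)$ and $\E(f_0)=nN/2$. The last term of \eqref{eq:introEE} stays bounded as $N\to\infty$. So for $n\geq2$ the coefficient $n/2$ cannot be lowered.

(ii) In Example \ref{ex:geometric}, \eqref{eq:geometric} shows that $\Ent(f_x^2)$ is at least a constant multiple of the product of logarithms in \eqref{eq:introEE}, uniformly in $x\geq1$ and $a$. Since $p_t(x,x)\geq e^{-M_1(x)t}/\mu(x)$, the square in \eqref{eq:introultra} is needed as well. In particular, under the classical condition no inequality of the form \eqref{eq:EEdiff} holds in general, whatever the constants.

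(iii) For the Poisson chain $a(x)=1$, $b(x)=x$, \eqref{eq:bd} gives $CD(\frac12,\infty)$. Here $k_*=1$, but $\Ent(f_x^2)/\E(f_x)\to\infty$ as $x\to\infty$. Thus Corollary \ref{cor:rough} requires finite dimension.
\end{remark}

\section{The logarithmic Sobolev inequality with the diffusive constant}\label{sec:LSI}
Lemma \ref{lem:tail} allows us to restrict attention to functions that are bounded above and below. If the jumps are short, the heat flow quickly makes such functions almost constant across edges. The chain rule then holds up to a small error. We write $\I(F)=\E(F,\log F)=\int F\,\Psi_\Upsilon(\log F)\dm$ for the Fisher information.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is $C=C(n,\varepsilon)$ such that
\begin{equation}\label{eq:mainLSI}
\Ent(f^2)\leq\Big((1+\varepsilon)\frac{2(n-1)}{n\kappa}+C\tau\Big)\E(f)
\end{equation}
for all $f\in\ell^2(\mu)$. If $\Vert f\Vert_2=1$, then also
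\begin{equation}\label{eq:mainEE}
\Ent(f^2)\leq\frac n2\log\Big(1+\frac{4\E(f)}{n\kappa}\Big)+\Big(\frac\varepsilon\kappa+C\tau\Big)\E(f).
\end{equation}
\end{theorem}
\begin{proof}
Replacing $L$ by $L/\kappa$, we may assume that $\kappa=1$. We fix $\gamma=\frac14$, and in this proof $C$ depends only on $n$. Let $f\geq0$ be bounded with $\Vert f\Vert_2=1$ and $E:=\E(f)>0$.

Let $\eta\in(0,\frac13]$ be small, depending on $n$ and $\varepsilon$. If $\tau\geq\delta$ for some $\delta>0$, then both claims follow from Corollary \ref{cor:rough}, with a constant depending on $n$ and $\delta$. Hence we may assume that $\tau\leq\eta$ and that $\tau$ is as small as we like in terms of $n$ and $\eta$. The same then holds for $\sigma$, since $\sigma^2\leq2\tau$.

\emph{Step 1: truncation.} Put $\lambda=\eta^{-2}$ and $B=e^{H(\lambda)+2}$, so that $B\geq1/\eta$. For small $\sigma$ we have $R(\lambda)=0$, and then $B$ depends only on $n$ and $\eta$. Define
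\[
h=\min\{\max\{f,\eta\},B\},\qquad F=h^2,\qquad c=\int F\dm\in[\eta^2,1+\eta^2].
\]
Then $\E(h)\leq E$. With $\Phi(v)=v\log(v/c)-v+c$ we have $\Ent(f^2)\leq\int\Phi(f^2)\dm$ and $\Ent(F)=\int\Phi(F)\dm$.

On $\{f>B\}$, using $B^{-2}\leq c\leq B^2$, we get
\[
\Phi(f^2)-\Phi(F)\leq f^2\log(f^2/c)\leq2f^2\log f^2\leq4f^2\big(\log f^2-H(\lambda)-2\big).
\]
By Lemma \ref{lem:tail}, this set contributes at most $C(\eta^2+\tau)E$.

On $\{f<\eta\}$ we have $\Phi(f^2)-\Phi(F)\leq\Phi(0)-\Phi(\eta^2)=\eta^2(1+\log(c/\eta^2))\leq C\eta$. Moreover, $\mu(f<\eta)\leq4E$. This is trivial for $E\geq\frac14$. For $E<\frac14$, the Poincar\'e inequality gives $\int f\dm\geq\sqrt3/2\geq\eta+\frac12$, and Chebyshev's inequality applies. Altogether,
\begin{equation}\label{eq:trunc}
\Ent(f^2)\leq\Ent(F)+C\eta E .
\end{equation}

\emph{Step 2: short times.} Put $F_t=P_tF\in[\eta^2,B^2]$ and $\I_t=\I(F_t)$. By ergodicity, $\Ent(F)=\int_0^\infty\I_t\,\mathrm dt$. We have
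\[
\I_t\leq\eta^{-2}\E(F_t)\leq\eta^{-2}\E(F)\leq4B^2\eta^{-2}E .
\]
With $t_0=\eta^3/B^2$, this gives
\begin{equation}\label{eq:short}
\int_0^{t_0}\I_t\,\mathrm dt\leq4\eta E .
\end{equation}
For $t\geq t_0$ and $x\sim y$, Lemma \ref{lem:edge}(i) applied to $F/B^2$ yields
\begin{equation}\label{eq:flat}
|\log F_t(x)-\log F_t(y)|\leq\frac{B^2\sigma}{\eta^2\sqrt{t_0}}\leq\eta ,
\end{equation}
provided that $\sigma$ is small enough.

\emph{Step 3: proof of \eqref{eq:mainEE}.} We adapt a duality argument from \cite{SY} to finite dimension. Let $t\geq t_0$ and $g=\log F_t$. By reversibility,
\[
\I_t=\E(F,P_tg)=2\int h\,\Gamma(h,P_tg)\dm=-\int F\,LP_tg\dm .
\]
The Cauchy-Schwarz inequality gives
\[
\I_t^2\leq4E\int F\,\Gamma(P_tg)\dm\qquad\text{and}\qquad\I_t^2\leq c\int F\,(LP_tg)^2\dm .
\]
We integrate \eqref{eq:grad} against $F\dm$ and use \eqref{eq:flat} and \eqref{eq:PsiGamma}. This gives
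\[
\I_t^2\Big(\frac1{4E}+\frac{1-e^{-2t}}{cn}\Big)\leq e^{-2t}\int F_t\,\Gamma(\log F_t)\dm\leq e^{\eta-2t}\,\I_t ,
\]
that is,
\begin{equation}\label{eq:Fisher}
\I_t\leq\frac{e^\eta\,cn}{e^{2t}\big(1+\frac{cn}{4E}\big)-1}\leq4e^\eta E .
\end{equation}
The middle term has integral $e^\eta\frac{cn}2\log(1+\frac{4E}{cn})$ over $(0,\infty)$. This expression is increasing in $c$, and $c\leq1+\eta^2$. It is therefore at most $\frac n2\log(1+\frac{4E}n)+C\eta E$. Together with \eqref{eq:trunc} and \eqref{eq:short}, this proves \eqref{eq:mainEE} for small $\eta$.

\emph{Step 4: proof of \eqref{eq:mainLSI}.} By \eqref{eq:flat} and Lemma \ref{lem:aux},
\[
\frac d{dt}\I_t\leq-2(1-C\eta)\frac n{n-1}\,\I_t\qquad\text{for }t\geq t_0 .
\]
Since $\I_{t_0}\leq4e^\eta E$ by \eqref{eq:Fisher}, we obtain
\[
\int_{t_0}^\infty\I_t\,\mathrm dt\leq\frac{e^\eta}{1-C\eta}\cdot\frac{2(n-1)}n\,E .
\]
Combining this with \eqref{eq:trunc} and \eqref{eq:short}, and choosing $\eta$ small, gives \eqref{eq:mainLSI}.
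\end{proof}

\begin{corollary}\label{cor:BE}
There are constants $\delta(n),C(n)>0$ with the following properties.
\begin{itemize}
\item[(i)] If $\kappa\tau\leq\delta(n)$, and in particular if $2\kappa\leq\delta(n)k_*$, then $\Ent(f^2)\leq\frac2\kappa\E(f)$ for all $f\in\ell^2(\mu)$.
\item[(ii)] In all cases, $\Ent(f^2)\leq\frac{C(n)}\kappa\log\big(2+\frac\kappa{k_*}\big)\E(f)$ for all $f\in\ell^2(\mu)$.
\end{itemize}
\end{corollary}
\begin{proof}
Apply \eqref{eq:mainLSI} with $\varepsilon=1/n$. Its first term is then $\frac2\kappa(1-n^{-2})$, which leaves room for $C\tau$ in (i). Now use \eqref{eq:taubound}.
\end{proof}

\begin{remark}
Both terms in \eqref{eq:mainLSI} are needed.

(i) Linearizing around constants shows that a logarithmic Sobolev constant is at least twice the inverse spectral gap. In Example \ref{ex:sphere} it is therefore at least $\frac2n=\frac{2(n-1)}{n\kappa}$, while $\tau\to0$ as $N\to\infty$. For these chains \eqref{eq:mainLSI} is asymptotically exact, whereas the constant in \eqref{eq:SY} grows like $\log N$.

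(ii) In Example \ref{ex:geometric}, the parameters $\kappa$, $n$ and $\sigma$ do not depend on $a$, and $\tau=\frac12\log(2+2/a)$. By \eqref{eq:geometric}, $\Ent(f_1^2)/\E(f_1)\geq\frac15\log(4/a)$. So the order of the term $C\tau$ cannot be improved. Letting $a\to0$ shows that the dependence on $k_*$ cannot be removed.
\end{remark}

\appendix
\section{Auxiliary Lemma}
The following lemma is a discrete version of the computation of Bakry and \'Emery behind \eqref{eq:LSIdiff}, cf. \cite[Section 5.7]{BGL}. That computation has a spare term of fourth order, which absorbs the errors in the chain rule.

\begin{lemma}\label{lem:aux}
There is $C=C(n)\geq2$ with the following property. Let $F$ be bounded above and below by positive constants, and suppose that $|\log F(x)-\log F(y)|\leq r\leq1/C$ for all $x\sim y$. Then
\[
D:=-\frac12\frac d{dt}\Big|_{t=0}\I(P_tF)\geq(1-Cr)\frac{n\kappa}{n-1}\,\I(F).
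\]
\end{lemma}
\begin{proof}
Constants in $O(\cdot)$ depend only on $n$. Put
\[
U=\frac{LF}F,\qquad W=\frac{\Gamma(F)}{F^2},\qquad S=\int F(U^2+W^2)\dm .
\]
The integral $S$ is finite by \eqref{eq:standing}. For $b\in(0,1]$ let $F_{[b]}=(F^b-1)/b$, and let $F_{[0]}=\log F$. A Taylor expansion in $F(y)/F(x)-1=O(r)$ gives
\begin{equation}\label{eq:chain}
LF_{[b]}=F^b\big(U+(b-1)W+O(r)W\big),\qquad\Gamma(F_{[b]},F_{[b']})=F^{b+b'}W\big(1+O(r)\big).
\end{equation}
Hence $\I(F)=(1+O(r))\int FW\dm$ and
\begin{equation}\label{eq:D}
D=\frac12\int\Big(\frac{(LF)^2}F+LF\,L\log F\Big)\dm=\int F\Big(U^2-\frac12UW\Big)\dm+O(r)S .
\end{equation}

For bounded $g$ and $w$, summation by parts gives
\[
\int w\,\Gamma_2(g)\dm=\int\Big(\frac12Lw\,\Gamma(g)+w(Lg)^2+Lg\,\Gamma(w,g)\Big)\dm .
\]
We choose $a=\frac3{2(n+2)}$, $g=F_{[a]}$ and $w=F^{1-2a}=1+(1-2a)F_{[1-2a]}$. Multiplying \eqref{eq:CD} by $w$, integrating and inserting \eqref{eq:chain}, we obtain
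\[
\kappa\big(1+O(r)\big)\I(F)\leq\int F\Big(\frac{n-1}n\big(U-(1-a)W\big)^2+(1-2a)W\Big(\frac32U-W\Big)\Big)\dm+O(r)S .
\]
Since $1-2a=\frac{n-1}{n+2}$, the expression in the outer parentheses equals
\[
\frac{n-1}n\Big(U^2-\frac12UW-c_nW^2\Big),\qquad c_n=\frac{4n-1}{4(n+2)^2}>0 .
\]
Together with \eqref{eq:D}, this gives
\begin{equation}\label{eq:almost}
\frac{n\kappa}{n-1}\big(1+O(r)\big)\I(F)\leq D-c_n\int FW^2\dm+O(r)S .
\end{equation}

It remains to absorb the last term. We have $U^2+W^2\leq2(U^2-\frac12UW)+\frac54W^2$. For small $r$, \eqref{eq:D} therefore yields $S\leq4D+3\int FW^2\dm$. Consequently, the right-hand side of \eqref{eq:almost} is at most $(1+C'r)D$ for some $C'=C'(n)$, once $r$ is small enough. This proves the claim.
\end{proof}

\end{document}
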